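\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}
\title{Percolation with constant freezing: failure of monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a percolation process in which edges open at rate $1$, and each cluster ``freezes'' (loses the ability to grow) at rate $\alpha$, whatever its size. Mottram \cite{Mo} asked whether the final configuration is stochastically decreasing in $\alpha$, and whether it satisfies the FKG inequality. We show that both properties fail on $\ZZ^d$, for every $d \geq 2$ and small freezing rates. On other graphs, even the existence of an infinite cluster is not monotone in $\alpha$. We construct quasi-transitive graphs with arbitrarily many phase transitions, and we show that every $F_\sigma$ subset of $(0,\infty)$ is the supercritical phase of some locally finite graph.
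\end{abstract}

\section{Introduction}

\subsection{Percolation with constant freezing}

In the frozen percolation model of Aldous \cite{Al}, the edges of a graph open at independent random times, and a cluster stops growing when it becomes infinite. Aldous constructed this process on the binary tree. Benjamini and Schramm observed that it does not exist on the square lattice (see \cite{Al, BT}), and this led to the study of other freezing rules. For instance, clusters freeze in \cite{BLN, Ki} when their diameter reaches a large threshold.

The present paper concerns a rule that ignores the size of the clusters. It was introduced in the mean-field setting by Ben-Naim and Krapivsky \cite{BK}, and on general graphs by Mottram \cite{Mo}, who called it \emph{percolation with constant freezing} (PCF).

Let $G$ be a finite graph, and let $\alpha > 0$. At time $0$, every edge is closed and every vertex is \emph{warm}. A closed edge with two warm endpoints opens at rate $1$. Each warm cluster (connected component of the open edges, possibly a single vertex) freezes at rate $\alpha$, and its vertices then stay frozen forever. We write $\PP_\alpha^G$ and $\EE_\alpha^G$ for the corresponding probability and expectation, and $\mu_\alpha^G$ for the law of the final set of open edges.

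It is proved in \cite[Theorem 1.1]{Mo} that on $\ZZ^d$, and more generally on amenable vertex-transitive graphs, the processes on an increasing sequence of finite subgraphs converge locally. This defines $\mu_\alpha^{\ZZ^d}$. Mottram also showed that there is no infinite cluster on $\ZZ^d$ when $\alpha$ is large. On regular trees, he found a critical rate $\alpha_c$ such that infinite clusters occur for $\alpha < \alpha_c$, and not for $\alpha > \alpha_c$. He conjectured that such a rate also exists on $\ZZ^d$, for $d \geq 2$.

It is natural to expect that faster freezing produces fewer open edges. The list of open problems in \cite[Section 1.4]{Mo} begins with the following two questions.
\begin{enumerate}[(Q1)]
\item Is $\mu_\beta^G(A) \leq \mu_\alpha^G(A)$ for all $0 < \alpha < \beta$ and all increasing events $A$?
\item Is $\mu_\alpha^G(A \cap A') \geq \mu_\alpha^G(A) \, \mu_\alpha^G(A')$ for all increasing events $A$ and $A'$?
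\end{enumerate}
A positive answer to (Q1) would imply the existence of a critical rate. Mottram noted that the FKG lattice condition, which is stronger than (Q2), fails on a path with four vertices, but he found no finite graph on which (Q1) or (Q2) has a negative answer. We are not aware of any later example.

We answer both questions negatively, on the lattices $\ZZ^d$ themselves. We then show that on general graphs, the set of rates that produce an infinite cluster is essentially arbitrary. For a different growth model, first passage percolation in a hostile environment, non-monotonicity on a tree-like graph was established by Candellero and Stauffer \cite{CS}. Our second construction shares with theirs the idea of arranging copies of a finite graph along a tree. It also uses series and parallel compositions in the manner of Moore and Shannon \cite{MS}.

\bigskip

\subsection{Statement of results}

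We write $B(L) = [-L,L]^d \cap \ZZ^d$, viewed as a subgraph of $\ZZ^d$. An event is \emph{local} if it depends on finitely many edges. Our first two results answer (Q1) and (Q2).

\begin{theorem} \label{thm1}
Let $d \geq 2$. There exists $K = K(d) \geq 1$ such that: for all $\alpha$ and $\beta$ with
\begin{equation}
0 < \alpha \leq \beta - K \beta^2,
\end{equation}
there is an increasing local event $A$ for which
\begin{equation}
\mu_\beta^G(A) > \mu_\alpha^G(A),
\end{equation}
both for $G = \ZZ^d$ and for $G = B(L)$ with $L$ large enough.
\end{theorem}

\begin{theorem} \label{thm2}
Let $d \geq 2$. There exists $\alpha_0 = \alpha_0(d) > 0$ such that the following holds for every $\alpha \in (0,\alpha_0]$. If $G = \ZZ^d$, or $G = B(L)$ with $L$ large enough, then there are increasing local events $A$ and $A'$ for which
\begin{equation}
\mu_\alpha^G(A \cap A') < \mu_\alpha^G(A) \, \mu_\alpha^G(A').
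\end{equation}
\end{theorem}

The events are explicit. In both theorems, $A$ is the event that at least one edge in a certain finite set is open, and $A'$ is the event that one given edge is open.

The complement of $A$ has a very small probability, so one could hope that monotonicity still holds for the existence of an infinite cluster. The next theorems show that this is false in general. They concern graphs obtained from a tree by replacing each edge with a finite graph, on which the process is again defined as a local limit (see Section \ref{sec:infinite}). We say that PCF \emph{percolates} at rate $\alpha$ if the final configuration contains an infinite cluster with positive probability.

\begin{theorem} \label{thm3}
Let $I$ and $J$ be disjoint compact subsets of $(0,\infty)$. There exists a connected, locally finite, quasi-transitive graph on which PCF percolates for every $\alpha \in I$, and for no $\alpha \in J$.
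\end{theorem}

Taking for $I$ and $J$ two interlaced finite sets gives the following consequence.

\begin{corollary}
For every $k \geq 1$, there is a quasi-transitive graph on which PCF has at least $k$ phase transitions as $\alpha$ varies.
\end{corollary}

Without the symmetry requirement, the supercritical phase can be prescribed exactly.

\begin{theorem} \label{thm4}
For every $F_\sigma$ subset $\Sigma$ of $(0,\infty)$, there exists a connected, locally finite graph on which PCF percolates if and only if $\alpha \in \Sigma$.
\end{theorem}

For example, $\Sigma$ can be a half-line $(1,\infty)$, or the set of positive rational numbers.

These results do not decide whether a critical rate exists on $\ZZ^d$. They show that this conjecture cannot be proved by stochastic ordering, or by an argument valid on all quasi-transitive graphs.

\bigskip

\section{Preliminaries}

\subsection{Notations}

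We use the construction of the process given in \cite[Algorithm 2.3]{Mo}. Fix a total order on the vertices of a finite graph, and call the first vertex of a cluster its \emph{leader}. Take independent random variables $\tau_e$, exponential with rate $1$, and $X_v$, exponential with rate $\alpha$. At time $\tau_e$, the edge $e$ opens if its two endpoints are warm. At time $X_v$, the cluster of $v$ freezes if $v$ is its leader, and otherwise nothing happens. We say that the clock of $v$ \emph{rings} at time $X_v$.

A vertex that is a leader at some time was a leader at all earlier times. Hence, by the memoryless property, each warm cluster freezes at rate $\alpha$, and the law of the process does not depend on the order. We denote by $T_v$ the time at which $v$ freezes. Placing $v$ first in the order shows that $T_v$ is exponential with rate $\alpha$.

Section \ref{sec:phases} requires two extensions of this construction. First, the $\tau_e$ may be arbitrary independent variables in $(0,\infty]$, with no atom in $(0,\infty)$. Second, some vertices may be \emph{immune}: they come first in the order, and they have $X_v = \infty$. A cluster that contains an immune vertex never freezes.

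\bigskip

\subsection{Elementary properties}

The first lemma gives the probability that a set of edges stays closed. We write $G \setminus S$ for the graph $G$ with the edges of $S$ removed.

\begin{lemma} \label{lem_closed}
Let $S$ be a set of edges of a finite graph $G$. Let $F \geq 0$ be a function of the freezing times and of the final states of the edges outside $S$. Then
\begin{equation}
\EE_\alpha^G \big[ F \, \ind_{\{\text{no edge of $S$ opens}\}} \big] = \EE_\alpha^{G \setminus S} \bigg[ F \exp \Big( - \sum_{xy \in S} T_x \wedge T_y \Big) \bigg].
\end{equation}
\end{lemma}

\begin{proof}
Run the processes on $G$ and on $G \setminus S$ with the same clocks. They agree until an edge of $S$ opens. Hence, no edge of $S$ opens if and only if $\tau_{xy} > T_x \wedge T_y$ for all $xy \in S$, where the freezing times are those of the process on $G \setminus S$. That process is independent of $(\tau_e)_{e \in S}$.
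\end{proof}

The second lemma is a version, for general opening times, of the relation between PCF and independent percolation on trees found in \cite{Mo}.

\begin{lemma} \label{lem_tree}
Consider the process on a finite tree, with independent opening times $(\tau_e)$ and no immune vertex. Given $T_o = t$, the final cluster of a vertex $o$ is distributed as the cluster of $o$ in independent bond percolation with parameters
\begin{equation} \label{def_q}
q_e(t) = \EE \big[ e^{-\alpha \tau_e} \ind_{\{\tau_e < t\}} \big].
\end{equation}
\end{lemma}

\begin{proof}
Root the tree at $o$, and order the vertices by increasing distance from $o$, so that $T_o = X_o$. Let $e$ join a vertex $u$ to its child $v$. If $u$ belongs to the final cluster of $o$, then $u$ is warm exactly until time $X_o$. Moreover, $v$ is the leader of its cluster as long as $e$ is closed, so it is warm at time $\tau_e$ if and only if $X_v > \tau_e$. Thus $v$ belongs to the final cluster of $o$ if and only if $u$ does and $\tau_e < X_v \wedge X_o$. Given $X_o = t$, the events $\{\tau_e < X_v \wedge t\}$ are independent, with probabilities $q_e(t)$.
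\end{proof}

For the usual opening times, $q_e(t)$ equals
\begin{equation}
p(t) = \int_0^t e^{-(1+\alpha)s} \, ds = \frac{1 - e^{-(1+\alpha)t}}{1+\alpha}.
\end{equation}
Consider now PCF on a path. The probability that the final clusters are consecutive intervals with $\ell_1, \ldots, \ell_r$ vertices, and that they freeze at times in $dt_1, \ldots, dt_r$, is
\begin{equation} \label{path}
\prod_{j=1}^r \alpha e^{-\alpha t_j} p(t_j)^{\ell_j - 1} \, dt_j \; \prod_{j=1}^{r-1} e^{-t_j \wedge t_{j+1}}.
\end{equation}
To see this, apply Lemma \ref{lem_closed} to the $r-1$ edges between the intervals, and then Lemma \ref{lem_tree} to each interval.

\bigskip

\subsection{The exponential rate $f(\alpha)$} \label{sec:rate}

We begin with an informal description of the mechanism behind Theorems \ref{thm1} and \ref{thm2}. We cover a box with long disjoint paths, and we require all other edges that touch the box to stay closed. Freezing the vertices one by one would cost a factor of order $\alpha$ for a positive fraction of them. For small $\alpha$, it is much cheaper to open long pieces of the paths first, and then to freeze each piece at once.

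An increase of $\alpha$ has two effects on this strategy. It makes the pieces harder to assemble, since their parts must stay warm until they merge. This changes the logarithm of the probability by an amount of order $-\alpha$ per vertex. It also makes it cheaper to cut the paths into more pieces. However, a piece with $\ell$ vertices has to freeze in a time window of length about $\ell^{-1/2}$, and because of this the gain is only of order $\alpha^2$ per vertex. The first effect therefore dominates.

From here until the end of Section \ref{sec:lattice}, we fix $d \geq 2$ and assume that $\alpha \leq 1$. The letters $c$ and $C$, and the $O(\cdot)$ notation, refer to positive constants that depend only on $d$. We set
$$\kappa = 2d-3, \qquad m_- = \frac{1}{2}, \qquad m_+ = \kappa + \frac{1}{2}.$$
The functions $\varphi_\pm(t) = \log p(t) - m_\pm t$ are strictly concave on $(0,\infty)$, and they reach their maxima at
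$$t_\pm = \frac{1}{1+\alpha} \log \Big( 1 + \frac{1+\alpha}{m_\pm} \Big).$$

\begin{definition}
With $\gamma_\pm = \varphi_\pm(t_\pm)$, we define
\begin{equation}
f = f(\alpha) = \frac{\gamma_- + \gamma_+}{2}, \qquad \Delta = \frac{\gamma_- - \gamma_+}{2} > 0,
\end{equation}
and for $t > 0$,
\begin{equation}
\psi(t) = \min(\kappa t - \Delta, \Delta), \qquad h(t) = p(t) \, e^{-t/2 - \psi(t) - f}.
\end{equation}
\end{definition}

The quantities $t_\pm$, $f$ and $\Delta$ are smooth functions of $\alpha \in [0,1]$, so they are bounded. Note also that $|\psi| \leq \Delta$.

\begin{lemma} \label{lem_rate}
The following properties hold.
\begin{enumerate}[(i)]
\item For all $\alpha \in [0,1]$, $f'(\alpha) \leq -c$.
\item For all $t, t' > 0$, $\kappa \, (t \wedge t') \geq \psi(t) + \psi(t')$.
\item For all $j \geq 1$, $\int_0^\infty h(t)^j \, dt \leq C j^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
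(i) Since $\varphi_\pm'(t_\pm) = 0$, we have
$$\frac{d \gamma_\pm}{d \alpha} = - \frac{1}{p(t_\pm)} \int_0^{t_\pm} s \, e^{-(1+\alpha)s} \, ds.$$
This is a negative continuous function of $\alpha \in [0,1]$.

(ii) If $t \leq t'$, add the inequalities $\psi(t) \leq \kappa t - \Delta$ and $\psi(t') \leq \Delta$.

(iii) From $f = \gamma_+ + \Delta = \gamma_- - \Delta$, we get
$$h(t) = \max \big( e^{\varphi_+(t) - \gamma_+}, \, e^{\varphi_-(t) - \gamma_-} \big).$$
We have $\varphi_\pm''(t) \leq -e^{-(1+\alpha)t} \leq -c$ on $(0, t_\pm + 1]$. Using concavity beyond this interval, we obtain, for all $t > 0$,
$$\gamma_\pm - \varphi_\pm(t) \geq c \min \big( |t - t_\pm|^2, \, |t - t_\pm| \big).$$
The bound follows by integration.
\end{proof}

\bigskip

\section{Proofs of Theorem \ref{thm1} and Theorem \ref{thm2}} \label{sec:lattice}

\subsection{A decreasing event}

Let $n$ be a positive multiple of $4$, and let $\Lambda_n = \{1, \ldots, n\}^d$. We partition $\Lambda_n$ into the $n^{d-1}/2$ \emph{strips}
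$$\{1, \ldots, n\} \times \{2j-1, 2j\} \times \{(x_3, \ldots, x_d)\},$$
where $1 \leq j \leq n/2$ and $1 \leq x_3, \ldots, x_d \leq n$. A strip is \emph{even} or \emph{odd} according to the parity of $j + x_3 + \cdots + x_d$. Exactly half of the strips are even.

Each strip is a ladder with $2n$ vertices. We list them as $v_1, \ldots, v_{2n}$ along the zigzag path that uses all the rungs. Writing $0$ and $1$ for the two sides of the ladder, this path is
$$(1,0), \ (1,1), \ (2,1), \ (2,0), \ (3,0), \ (3,1), \ (4,1), \ (4,0), \ \ldots$$
We call it the \emph{snake} of the strip. Let $S_n$ be the set of edges of $\ZZ^d$ that have an endpoint in $\Lambda_n$ and do not lie on a snake. These edges are of three kinds.
\begin{itemize}
\item The \emph{chords} join two vertices of the same strip. In each strip, they are the $n-1$ edges $v_i v_{i+3}$ with $i$ odd.

\item The \emph{cross edges} join two different strips, which then have opposite parities. Every vertex of $\Lambda_n$ belongs to at most $\kappa$ cross edges, and all but $O(n^{d-1})$ vertices belong to exactly $\kappa$.

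\item The \emph{boundary edges} have exactly one endpoint in $\Lambda_n$. There are $O(n^{d-1})$ of them.
\end{itemize}
We define
$$D_n = \{\text{all edges of $S_n$ are closed in the final configuration}\},$$
and we let $b_n$ be the number of snake edges that are closed in the final configuration. Both theorems follow from the next estimate.

\begin{proposition} \label{prop1}
There exists $C_0 = C_0(d)$ such that: for all $\alpha \in (0,1]$ and all $n$ as above, if $G = \ZZ^d$ or $G = B(L)$ with $L > n$, then
\begin{align}
\mu_\alpha^G(D_n) & \geq \exp \Big( f(\alpha) \, n^d - C_0 \, n^{d-1} \log (n/\alpha) \Big), \label{lower} \\
\int_{D_n} 2^{b_n} \, d\mu_\alpha^G & \leq \exp \Big( \big( f(\alpha) + C_0 \alpha^2 \big) n^d + C_0 \, n^{d-1} \Big). \label{upper}
\end{align}
\end{proposition}

\begin{proof}
Since $D_n$ and $b_n$ depend on finitely many edges, and the bounds do not depend on $L$, it suffices to treat $G = B(L)$. We apply Lemma \ref{lem_closed} with $S = S_n$. Each snake is a connected component of $G \setminus S_n$, so on that graph the snakes evolve independently, according to \eqref{path}.

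We start with \eqref{lower}. Consider the event, for the process on $G \setminus S_n$, that every snake ends up as a single cluster, with freezing time in $[t_+, t_+ + 1/n]$ if its strip is even, and in $[t_-, t_- + 1/n]$ if its strip is odd. By \eqref{path}, and since $p$ is increasing and at most $1$, this event has probability at least
\begin{equation} \label{lower1}
\Big( \frac{c \alpha}{n} \Big)^{n^{d-1}/2} \, p(t_+)^{n^d/2} \, p(t_-)^{n^d/2}.
\end{equation}
On this event, we bound each term $T_x \wedge T_y$, for $xy \in S_n$, by the freezing time of one endpoint. For a cross edge we choose the endpoint in the even strip, and for a boundary edge the endpoint in $\Lambda_n$. Apart from the boundary edges, an even strip is used at most $n + 2n\kappa = 2n \, m_+$ times, and an odd strip at most $n = 2n \, m_-$ times. Hence,
\begin{equation} \label{lower2}
\sum_{xy \in S_n} T_x \wedge T_y \leq \frac{n^d}{2} \big( m_+ t_+ + m_- t_- \big) + O(n^{d-1}).
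\end{equation}
Inserting \eqref{lower1} and \eqref{lower2} into Lemma \ref{lem_closed} gives \eqref{lower}.

We turn to \eqref{upper}. By Lemma \ref{lem_rate} (ii) and the boundedness of $\psi$,
$$\sum_{xy \text{ cross edge}} T_x \wedge T_y \geq \sum_{x \in \Lambda_n} \psi(T_x) - O(n^{d-1}).$$
The boundary edges contribute a nonnegative amount to the sum in Lemma \ref{lem_closed}, and we discard them. The remaining expectation factorizes over the snakes, so that
\begin{equation} \label{factor}
\int_{D_n} 2^{b_n} \, d\mu_\alpha^G \leq e^{O(n^{d-1})} \, Z^{n^{d-1}/2}.
\end{equation}
Here,
$$Z = \EE \bigg[ 2^b \exp \Big( - \sum_{i=1}^{2n} \psi(T_{v_i}) - \sum_{i \text{ odd}, \; i \leq 2n-3} T_{v_i} \wedge T_{v_{i+3}} \Big) \bigg],$$
where the expectation refers to PCF on one snake, and $b$ is its final number of closed edges. It now suffices to prove that
\begin{equation} \label{goal_Z}
Z \leq C \exp \big( 2n (f + C \alpha^2) \big).
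\end{equation}

An interval of $\ell$ consecutive vertices of the snake contains both endpoints of at least $(\ell-4)^+/2$ chords. We keep only the chords that lie within a final cluster, and we set
$$g_\ell(t) = e^{-\ell f} \, \alpha e^{-\alpha t} \, p(t)^{\ell-1} \, e^{-\ell \psi(t)} \, e^{-(\ell-4)^+ t/2}.$$
Formula \eqref{path} then yields
\begin{equation} \label{sum_Z}
e^{-2nf} Z \leq \sum_{r \geq 1} 2^{r-1} \sum_{\ell_1 + \cdots + \ell_r = 2n} \int_{(0,\infty)^r} \prod_{j=1}^r g_{\ell_j}(t_j) \prod_{j=1}^{r-1} e^{-t_j \wedge t_{j+1}} \, dt_1 \cdots dt_r.
\end{equation}
Since $p \leq 1$, and $f$ and $\psi$ are bounded, we have $g_\ell(t) \leq C \alpha \, h(t)^{\ell-4}$ for $\ell \geq 5$, and $g_\ell(t) \leq C \alpha e^{-\alpha t}$ for $\ell \leq 4$. By Lemma \ref{lem_rate} (iii), there is thus a constant $C_1 \geq 1$ such that
\begin{align}
\int_0^\infty g_\ell(t) \, dt & \leq C_1 \alpha \, \ell^{-1/2} && \text{for $\ell \geq 5$}, \label{g1} \\
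\int_0^\infty g_\ell(t) \, e^{-t} \, dt & \leq C_1 \alpha \, \ell^{-1/2} && \text{for $\ell \leq 4$}, \label{g2} \\
\int_0^\infty g_\ell(t) \, dt & \leq C_1 && \text{for $\ell \leq 4$}. \label{g3}
\end{align}

In \eqref{sum_Z}, we use $e^{-t_j \wedge t_{j+1}} \leq e^{-t_j} + e^{-t_{j+1}}$ and expand the product into $2^{r-1}$ terms. In a given term, call an index $j$ \emph{free} if $\ell_j \leq 4$ and no factor $e^{-t_j}$ appears. Two consecutive indices cannot both be free, so at least $(r-1)/2$ indices are not free. The integral over $t_j$ is bounded by \eqref{g3} if $j$ is free, and by \eqref{g1} or \eqref{g2} otherwise.

Let $\delta > 0$. We multiply \eqref{sum_Z} by $e^{-2n\delta} = \prod_j e^{-\delta \ell_j}$, and then drop the constraint on the sum of the lengths. Summing over $\ell_j$ gives at most $4 C_1$ for a free index, and at most
$$a := C_1 \alpha \sum_{\ell \geq 1} \ell^{-1/2} e^{-\delta \ell} \leq C_1 \alpha \sqrt{\pi/\delta}$$
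for any other index. Choose $\delta = C_2 \alpha^2$, with $C_2$ so large that $a \leq (64 C_1)^{-2}$. There are at most $2^r$ possible sets of free indices, so
$$e^{-2n(f + \delta)} Z \leq \sum_{r \geq 1} 2^{r-1} \cdot 2^{r-1} \cdot 2^r \, (4 C_1)^r \, a^{(r-1)/2} \leq 32 C_1 \sum_{r \geq 1} \big( 32 C_1 \sqrt{a} \big)^{r-1} \leq 64 C_1.$$
This is \eqref{goal_Z}, and together with \eqref{factor} it proves \eqref{upper}.
\end{proof}

\bigskip

\subsection{Proof of Theorem \ref{thm1}}

Let $c$ be the constant of Lemma \ref{lem_rate} (i), and let $K = \max(1, 2 C_0 / c)$. If $0 < \alpha \leq \beta - K \beta^2$, then $\beta < 1$, and
$$f(\alpha) - f(\beta) \geq c \, (\beta - \alpha) \geq 2 C_0 \beta^2.$$
We apply \eqref{lower} at rate $\alpha$, and \eqref{upper} at rate $\beta$. Since $2^{b_n} \geq 1$, we get
\begin{equation}
\frac{\mu_\alpha^G(D_n)}{\mu_\beta^G(D_n)} \geq \exp \Big( C_0 \beta^2 n^d - C_0 \, n^{d-1} \big( 1 + \log(n/\alpha) \big) \Big).
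\end{equation}
Fix $n$ so large that the right-hand side exceeds $1$. The increasing event $A = D_n^c$ then has the required property, for $G = \ZZ^d$ and for $G = B(L)$ with $L > n$.

\bigskip

\subsection{Proof of Theorem \ref{thm2}}

Lemma \ref{lem_closed}, applied to a single edge $e = xy$ of a finite graph $G$, gives
\begin{equation} \label{one_edge}
\mu_\alpha^G(\text{$e$ is closed}) \geq \EE_\alpha^{G \setminus \{e\}} \big[ e^{-T_x} \big] = \frac{\alpha}{1+\alpha} \geq \frac{\alpha}{2}.
\end{equation}
This bound passes to the limit $G = \ZZ^d$.

On the other hand, Jensen's inequality and Proposition \ref{prop1} show that
$$\log 2 \sum_{e \text{ snake edge}} \mu_\alpha^G(\text{$e$ is closed} \mid D_n) \leq C_0 \alpha^2 n^d + C_0 \, n^{d-1} \big( 1 + \log(n/\alpha) \big).$$
For $n$ large enough, depending only on $\alpha$ and $d$, the right-hand side is at most $2 C_0 \alpha^2 n^d$. There are at least $n^d/2$ snake edges, so one of them, $e$, satisfies
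$$\mu_\alpha^G(\text{$e$ is closed} \mid D_n) \leq \frac{4 C_0}{\log 2} \, \alpha^2.$$
If $\alpha_0$ is small enough, this is strictly less than $\alpha/2$ for all $\alpha \leq \alpha_0$. By \eqref{one_edge}, the events $D_n$ and $\{e \text{ is closed}\}$ then have negative covariance. Their complements are increasing and have the same covariance, which proves Theorem \ref{thm2}.

\bigskip

\section{Proofs of Theorem \ref{thm3} and Theorem \ref{thm4}} \label{sec:phases}

\subsection{Links}

A \emph{link} is a finite connected simple graph with two distinct marked vertices $a$ and $b$, its \emph{terminals}. Its \emph{connection time} $\sigma \in (0,\infty]$ is the first time at which $a$ and $b$ are joined by an open path, for PCF on the link with both terminals immune. Theorems \ref{thm3} and \ref{thm4} are derived from the following result.

\begin{proposition} \label{prop2}
Let $I$ and $J$ be disjoint compact subsets of $(0,\infty)$, and let $\epsilon > 0$. There exists a link, with non-adjacent terminals, such that
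\begin{align*}
\PP_\alpha(\sigma \leq \epsilon) & \geq 1 - \epsilon \quad \text{for all $\alpha \in I$}, \\
\PP_\alpha(\sigma = \infty) & \geq 1 - \epsilon \quad \text{for all $\alpha \in J$}.
\end{align*}
\end{proposition}

We build this link in several stages. Given a finite graph $H$, possibly with multiple edges, we may replace each edge $e = uw$ by its own link $G_e$, with terminals $u$ and $w$. We call $H$ the \emph{skeleton} of the resulting graph. Some vertices of $H$ may be immune.

\begin{lemma} \label{lem_subst}
The freezing times of the skeleton vertices, and their partition into clusters, evolve as in the process on $H$ with independent opening times, the opening time of $e$ being distributed as the connection time of $G_e$.
\end{lemma}

\begin{proof}
Place the skeleton vertices first in the order. Let $\sigma_e$ be the connection time of $G_e$, computed from the clocks of its edges and of its non-terminal vertices. These times are independent of each other and of the clocks of the skeleton vertices.

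A cluster that meets $G_e$ either contains a terminal, in which case its leader is a skeleton vertex, or consists of non-terminal vertices of $G_e$. Hence, as long as $u$ and $w$ are both warm, the configuration in $G_e$ evolves as if they were immune. Once one of them is frozen, no new connection between them can appear. So $u$ and $w$ become connected inside $G_e$ if and only if both are warm at time $\sigma_e$, and this then happens at time $\sigma_e$. Finally, a cluster that meets the skeleton freezes when the clock of its first skeleton vertex rings. These are the rules of the process on $H$.
\end{proof}

In particular, for links placed in parallel, the connection time is the minimum of independent connection times.

We now fix $R > 1$, and we only consider rates $\alpha \in [1/R, R]$. For a small number $s > 0$, we write
$$w = s^{7/4} \qquad \text{and} \qquad L = \lceil s^{-3/2} \rceil,$$
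so that
\begin{equation} \label{scales}
L s \to \infty, \qquad L w \to 0, \qquad L s^2 \to 0 \qquad \text{as $s \to 0$}.
\end{equation}
The first link that we need connects at an almost deterministic time.

\begin{lemma}[Timer] \label{lem_timer}
If $s$ is small enough, depending only on $R$, then for every $\delta > 0$ there is a link with non-adjacent terminals such that
$$\PP_\alpha(s < \sigma \leq s + w) \geq 1 - \delta \quad \text{for all $\alpha \in [1/R,R]$}.$$
\end{lemma}

\begin{proof}
Let $x = 1 - e^{-s}$ and $y = (1 - e^{-(s+w)}) \, e^{-R(s+w)}$. We have $y/x = 1 + s^{3/4} + O(s)$, so for small $s$ we can choose $\rho \in (x,y)$. Take $M = \lceil \rho^{-\ell} \rceil$ paths with $\ell \geq 2$ edges, in parallel.

A path connects by time $s$ only if all its variables $\tau_e$ are at most $s$, which has probability $x^\ell$. It connects by time $s+w$ if these variables are at most $s+w$ and no vertex clock on it rings before $s+w$, which has probability at least $y^\ell$. Hence,
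$$\PP_\alpha(\sigma \leq s) \leq M x^\ell \qquad \text{and} \qquad \PP_\alpha(\sigma > s+w) \leq \exp(-M y^\ell).$$
Both bounds tend to $0$ as $\ell \to \infty$.
\end{proof}

When a timer replaces an edge of a skeleton, we say that it is \emph{on time} if its connection time lies in $(s, s+w]$.

\begin{lemma}[Switch] \label{lem_switch}
Let $1/R < \alpha_1 < \alpha_2 < R$ and $\epsilon > 0$. There is a link with non-adjacent terminals such that $\PP_\alpha(\sigma \leq \epsilon) \geq 1 - \epsilon$ for $\alpha \in [1/R, \alpha_1]$, and $\PP_\alpha(\sigma = \infty) \geq 1 - \epsilon$ for $\alpha \in [\alpha_2, R]$.
\end{lemma}

\begin{proof}
Let $\bar{\alpha} = (\alpha_1 + \alpha_2)/2$ and $M = \lceil e^{\bar{\alpha} L s} \rceil$. As a skeleton, take $M$ paths in parallel, each with $L$ interior vertices. Replace every edge by a timer, with $\delta$ so small that all the timers are on time with probability at least $1-s$. We work on this event, using Lemma \ref{lem_subst}.

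If none of the $L$ clocks on a path rings before $s+w$, then the path connects by time $s+w$. For $\alpha \leq \alpha_1$, the probability that every path has a clock ringing before $s+w$ is at most
$$\exp \big( -M e^{-\alpha L (s+w)} \big) \leq \exp \big( - e^{(\bar{\alpha} - \alpha_1) L s - R L w} \big).$$

If a clock rings before $s$, then its vertex is still isolated in the skeleton. It freezes, and its path never connects. For $\alpha \geq \alpha_2$, the probability that some path has no clock ringing before $s$ is at most
$$M e^{-\alpha L s} \leq 2 e^{-(\alpha_2 - \bar{\alpha}) L s}.$$
By \eqref{scales}, both bounds tend to $0$ as $s \to 0$, so it suffices to take $s$ small.
\end{proof}

The next link reverses the direction of the switch. It uses the fact that two vertices are much more likely to both freeze in a short time if they have merged beforehand.

\begin{lemma}[Inverter] \label{lem_inverter}
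Let $1/R < \alpha_1 < \alpha_2 < R$ and $\epsilon > 0$. There is a link with non-adjacent terminals such that $\PP_\alpha(\sigma = \infty) \geq 1 - \epsilon$ for $\alpha \in [1/R, \alpha_1]$, and $\PP_\alpha(\sigma \leq \epsilon) \geq 1 - \epsilon$ for $\alpha \in [\alpha_2, R]$.
\end{lemma}

\begin{proof}
The skeleton consists of the layers
$$V_0 = \{a\}, \qquad V_j = \{u_j, u_j'\} \quad (1 \leq j \leq L), \qquad V_{L+1} = \{b\},$$
where $u_j$ precedes $u_j'$ in the order. We join every vertex of $V_j$ to every vertex of $V_{j+1}$ by a timer, with $\delta = s^2$. We also join $u_j$ to $u_j'$ by the switch of Lemma \ref{lem_switch}, for the rates $\alpha_1$, $\alpha_2$ and with $s^2$ in place of $\epsilon$. There are $4L$ timers and $L$ switches. In the two cases below, we list events whose probabilities tend to $1$ as $s \to 0$, uniformly in $\alpha$, by \eqref{scales}.

First, let $\alpha \in [1/R, \alpha_1]$, and consider
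\begin{itemize}
\item $E_1 = \{$all timers are on time, and all switches have connection time at most $s^2\}$, which has probability at least $1 - 5 L s^2$,

\item $E_2 = \{$no clock of a skeleton vertex rings before $s^2\}$, which has probability at least $1 - 2 R L s^2$,

\item $E_3 = \{X_{u_j} < s$ for some $j\}$, which has probability at least $1 - e^{-Ls/R}$.
\end{itemize}
On $E_1 \cap E_2$, each pair $V_j$ merges by time $s^2$. It then forms a cluster of the skeleton, with leader $u_j$, until time $s$. If $E_3$ also occurs, one of these pairs freezes before any timer connects. This pair separates $a$ from $b$, so $\sigma = \infty$.

Next, let $\alpha \in [\alpha_2, R]$, and consider
\begin{itemize}
\item $E_4 = \{$all timers are on time, and all switches have infinite connection time$\}$, which has probability at least $1 - 5 L s^2$,

\item $E_5 = \{X_{u_j} \vee X_{u_j'} > s$ for every $j\}$, which has probability at least $1 - R^2 L s^2$,

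\item $E_6 = \{$no clock of a skeleton vertex rings during $(s, s+w]\}$, which has probability at least $1 - 2 R L w$.
\end{itemize}
On $E_4$, the skeleton vertices remain isolated until time $s$. By $E_5$, every layer then contains a warm vertex. By $E_6$, these vertices stay warm while the timers connect, so $\sigma \leq s+w$. Taking $s$ small proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop2}]
We may assume that $I$ is not empty, by adding to it a point outside $J$. Choose $R$ with $I \cup J \subseteq (1/R, R)$. By compactness, we can cover $I$ with intervals $[x_i, y_i]$, $1 \leq i \leq k$, for which there exist
$$1/R < x_i' < x_i \leq y_i < y_i' < R \qquad \text{with} \qquad [x_i', y_i'] \cap J = \emptyset.$$
Let $\eta > 0$. For each $i$, place in series an inverter for the rates $(x_i', x_i)$ and a switch for the rates $(y_i, y_i')$, both with $\eta$ in place of $\epsilon$.

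If $\alpha \in [x_i, y_i]$, then with probability at least $1 - (2+R)\eta$, both connection times are at most $\eta$ and the clock of the middle vertex does not ring before $\eta$. In that case the composite link connects by time $\eta$. If $\alpha \in J$, then one of the two connection times is infinite with probability at least $1 - \eta$, and then so is that of the composite link.

Finally, place these $k$ composite links in parallel, and take $\eta = \epsilon / (k + 2 + R)$.
\end{proof}

\bigskip

\subsection{Trees of links} \label{sec:infinite}

Let $\mathbb{T}$ be an infinite, locally finite tree, and let $G$ be obtained by replacing each edge $e$ of $\mathbb{T}$ by a link $G_e$. For a finite subtree $\mathbb{T}'$, let $G'$ be the union of the corresponding links.

Consider a finite subgraph of $G$ that contains $G'$, and place the vertices of $G'$ first in the order. Each component of the remainder is attached to $G'$ through at most one vertex. It therefore creates no connection between vertices of $G'$, and it does not change the leader of any cluster that meets $G'$. The restriction of the process to $G'$ is thus exactly PCF on $G'$. This shows that the local limit exists, and it defines PCF on $G$.

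Let $q_e(t)$ be given by \eqref{def_q}, with $\tau_e$ distributed as the connection time of $G_e$. Links are finite, so an infinite cluster of $G$ must contain infinitely many vertices of $\mathbb{T}$. We apply Lemmas \ref{lem_subst} and \ref{lem_tree} to finite subtrees. Since $q_e(t)$ is nondecreasing in $t$, and $T_o$ has unbounded support, we obtain the following criterion.

\begin{lemma} \label{lem_criterion}
PCF percolates on $G$ if and only if, for some $t < \infty$, independent bond percolation on $\mathbb{T}$ with parameters $q_e(t)$ has an infinite cluster with positive probability.
\end{lemma}

For the link of Proposition \ref{prop2}, with $\epsilon < 1$, we have
\begin{equation} \label{q_bounds}
q_e(1) \geq (1 - \epsilon) \, e^{-\alpha \epsilon} \quad \text{if $\alpha \in I$}, \qquad \sup_t q_e(t) \leq \epsilon \quad \text{if $\alpha \in J$}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm3}]
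Take the link of Proposition \ref{prop2}, and place it in parallel with a copy of itself in which the terminals are exchanged. The new link has an automorphism that exchanges its terminals, and it satisfies \eqref{q_bounds} with $2\epsilon$ in place of $\epsilon$ in the second bound.

Substitute it for every edge of the $3$-regular tree. Every automorphism of the tree extends to the resulting graph, which is therefore quasi-transitive. For $\epsilon$ small enough, we have $q_e(1) > 1/2$ for all $\alpha \in I$, and $\sup_t q_e(t) < 1/2$ for all $\alpha \in J$. The critical parameter for independent percolation on the $3$-regular tree is $1/2$, so Lemma \ref{lem_criterion} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
First, let $I \subseteq (0,\infty)$ be compact and non-empty. Take an infinite ray, and replace its $n$th edge by the link of Proposition \ref{prop2} for $\epsilon = 2^{-n}$ and the sets $I$ and
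$$J_n = \{ \alpha \in [1/n, n] \: : \: \operatorname{dist}(\alpha, I) \geq 1/n \}.$$
Write $q_n$ for the parameter of this edge. If $\alpha \in I$, then $\prod_n q_n(1) > 0$ by \eqref{q_bounds}, so the whole ray is open with positive probability. If $\alpha \notin I$, then $\alpha \in J_n$ for all large $n$, so that $\sup_t q_n(t) \leq 2^{-n}$. In this case, for every $t$, infinitely many edges of the ray are closed almost surely.

Now write $\Sigma$ as a union of non-empty compact sets $I_j$, indexed by a possibly empty set of positive integers. Take a ray of ordinary edges, and attach to its $j$th vertex the ray of links constructed for $I_j$. Ordinary edges have $q_e(t) \leq 1/(1+\alpha) < 1$, so the first ray almost surely contains infinitely many closed edges. An infinite cluster in the underlying tree contains an infinite path, and such a path eventually follows a single ray. By Lemma \ref{lem_criterion}, PCF percolates if and only if $\alpha$ belongs to one of the sets $I_j$.
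\end{proof}

\begin{remark}
For trees of links, the $F_\sigma$ condition in Theorem \ref{thm4} is also necessary. The probability $\theta_o(\alpha)$ that a vertex $o$ of $\mathbb{T}$ lies in an infinite cluster is the decreasing limit of the probabilities that it is connected to distance $n$ in $\mathbb{T}$. Each of these is computed on a finite graph, so it is continuous in $\alpha$. Hence $\theta_o$ is upper semicontinuous, and the supercritical phase is the union of the closed sets $\{\theta_o \geq 1/k\}$, over $o$ and $k \geq 1$.
\end{remark}

\end{document}
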